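\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{{\bf d}}
\newcommand{\X}{{\bf X}}
\newcommand{\Y}{{\bf Y}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\kk}{\hat{\bf k}}
\newcommand{\m}{{\bf m}}
\begin{document}

\title{The B Phase beyond p-Wave Pairing:\\
Triplet Ground States for Arbitrary Angular Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In weak-coupling theory the ground state of a p-wave superfluid is the
Balian-Werthamer state, which describes the B phase of Helium 3. Its proof
relies on an isotropic energy gap and does not carry over to higher partial
waves. We prove that for {\em every} odd angular momentum $l$ the absolute
minimum of the weak-coupling free energy near $T_c$ is nevertheless unitary
and time-reversal invariant, and involves all three spin components. At lower
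temperatures time-reversal symmetry could be lost only discontinuously. We
also solve the problem of the condensation energy near $T_c$ for large $l$.
The specific heat jump tends to $3/5$ of the s-wave value for triplet pairing
and to $1/2$ for singlet pairing, with corrections of exact order $l^{-1/2}$.
For large $l$ the triplet ground state has no continuous symmetry left.
\end{abstract}
\maketitle

\section{Cooper pairs with angular momentum}

The Cooper pairs of superfluid $^3$He have spin $S=1$ and relative angular
momentum $l=1$. Many condensates can be built from such pairs, and the free
energy has to decide between them. As reviewed by Vollhardt and W\"olfle
\cite{VW}, weak-coupling theory gives a clear answer. Balian and Werthamer
(BW) \cite{BW} proved that at all temperatures below $T_c$ the lowest state
is the one with $\dd(\kk)\propto\kk$, up to a rotation and a phase. This
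state is invariant under time reversal, contains all three spin substates,
and has an isotropic gap. The A phase, which breaks time reversal, owes its
existence to strong-coupling effects.

Pairing with higher $l$ was already considered by Anderson and Morel
\cite{AM}, and the instability of a Fermi liquid found by Kohn and Luttinger
\cite{KL} occurs at large $l$. Here the BW argument fails. It is a convexity
argument, which identifies the minimum only if a unitary state with a
constant gap is available. For $l>1$ there is no such state; see Feldman,
Kn\"orrer and Trubowitz \cite{FKT}. One is left with a genuinely nonlinear
problem in $3(2l+1)$ complex variables.

The Ginzburg-Landau theory of this problem was formulated by Mermin and Stare
\cite{MS} and by Barton and Moore \cite{BM74}, who also studied f-wave states
\cite{BM75}. Exact answers are known for two five-component order parameters.
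For $^3P_2$ pairs the weak-coupling minimum is unitary \cite{SS}. For singlet
d-wave pairs it {\em breaks} time reversal \cite{Mermin,HBM}. Time-reversal
invariance is therefore not a general consequence of weak coupling. To our
knowledge it has not been proved for the triplet ground state with any
$l\ge3$, nor has the minimum been determined for large $l$. These two
questions are answered below.

\section{Order parameter and free energy}

We consider uniform states of an isotropic Fermi liquid, with attraction in a
single partial wave $l\geq1$ and no spin-orbit coupling. Let $\mathcal H$ be
the space of real spherical harmonics of degree $l$, and put
\[
N=2l,\qquad n=2l+1=\dim\mathcal H .
\]
The average over the Fermi sphere is denoted by $\av{\cdots}$. Every
orthonormal basis of $\mathcal H$ satisfies $\sum_je_j(\kk)^2=n$.

For odd $l$ the order parameter is a spin vector $\dd(\kk)=\X+i\Y$, where the
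components of $\X$ and $\Y$ lie in $\mathcal H$. In units of the density of
states the weak-coupling free energy is \cite{BW,Leggett}
\begin{align}
F_T(\dd)&=\tfrac12\sum_\pm\av{\psi_T(|\dd|^2\pm2|\X\times\Y|)},\label{F}\\
\psi_T(x)&=\frac x\lambda-2T\int_{-E_c}^{E_c}\!d\xi\,
\ln\frac{\cosh(\sqrt{\xi^2+x}/2T)}{\cosh(\xi/2T)},\nonumber
\end{align}
with coupling constant $\lambda>0$ and cutoff $E_c$. It is invariant under
$G=SO(3)_L\times SO(3)_S\times U(1)_\phi$. The function $\psi_T(x)$ is smooth
for $T>0$, $x\ge0$ and grows linearly at infinity. Moreover $\psi_T(0)=0$ and
$\psi_T''>0$, while $\psi'_T(0)$ vanishes at $T_c$ and is negative below.

For a state with $\av{|\dd|^2}=r^2$ one has
\begin{equation}
F_T=\psi_T'(0)\,r^2+\tfrac12\psi_T''(0)\,\beta(\dd)\,r^4+O(r^6),\qquad
\beta(\dd)=\frac{\av{|\dd|^4+4|\X\times\Y|^2}}{\av{|\dd|^2}^2}.\label{GL}
\end{equation}
The Ginzburg-Landau ground states are the minimizers of $\beta(\dd)$. We call
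the minimum $\beta_l$. The specific heat jump at $T_c$ is $1/\beta_l$ times
its s-wave value.

A state will be called {\em real} if $\Y=0$ after multiplication by a
constant phase. A real state is time-reversal invariant and unitary
($\dd\times\dd^*=0$). We also need the minimum $\beta_l^{(p)}$ of
$\av{|\dd|^4}/\av{|\dd|^2}^2$ over vectors with $p$ real components in
$\mathcal H$. For even $l$, singlet pairing is the case $p=2$, the two
components being the real and imaginary parts of the gap.

\medskip\noindent{\bf Theorem 1.} {\em For every odd $l$, every minimizer of
$\beta(\dd)$ is real and has three linearly independent spin components. In
particular $\beta_l=\beta_l^{(3)}$.}

\medskip\noindent{\bf Theorem 2.} {\em For every odd $l$ there is a
temperature $T_l<T_c$ such that, for $T_l<T<T_c$, every absolute minimizer of
$F_T$ is real and has three linearly independent components. Furthermore,
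non-real minimizers at temperatures $T_i\to T_0\in(0,T_c)$ cannot converge to
a real state.}

\medskip\noindent{\bf Theorem 3.} {\em For all $l\ge1$ and $p\geq1$,}
\begin{equation}
\Big(1+\frac2p\Big)\Big(1-\frac4{\sqrt n}\Big)\le\beta_l^{(p)}
\le1+\frac2p-\frac1{5p\sqrt n}.\label{main}
\end{equation}

\noindent{\bf Theorem 4.} {\em As $l\to\infty$ through odd values, the
normalized minimizers of $\beta(\dd)$ satisfy
$\av{d_\mu d_\nu^*}=\delta_{\mu\nu}/3+O(l^{-1/4})$. For all sufficiently
large odd $l$ their remaining symmetry is a finite subgroup of $G$.}

\section{The structure of the ground state}

The idea is to compare a complex state with real states made from its own
components. The comparison succeeds because the product of two harmonics of
equal degree cannot be small in mean square. We begin with this fact.

\subsection{Products of spherical harmonics}

A symmetric tensor $\Phi(\kk,\kk')$ in $\mathcal H\otimes\mathcal H$
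decomposes into parts $\Phi_L$ of total angular momentum $L=0,2,\dots,N$. The
standard formulas for the integral of three harmonics and for the $3j$ symbol
\cite{Edmonds} give
\begin{equation}
\av{\Phi(\kk,\kk)^2}=\sum_Lw_L\|\Phi_L\|^2,\qquad
w_L=n^2\begin{pmatrix}l&l&L\\0&0&0\end{pmatrix}^2
=\frac{n\,a_{L/2}^2}{\rho_L}.\label{w}
\end{equation}
Here $\|\cdot\|$ is the Hilbert-Schmidt norm, and
\[
a_j=4^{-j}\binom{2j}{j},\qquad
\rho_L=\frac{(N+L+1)\,a_{l+L/2}}{n\,a_{l-L/2}} .
\]
From $a_{j+1}/a_j=(2j+1)/(2j+2)$ one checks that $(j+\frac13)a_j^2$ decreases
and $(j+\frac14)a_j^2$ increases. Both tend to $1/\pi$ by Wallis' formula.
Using also $(N+L+1)^2\le(N+L+\frac12)(N+L+2)$, we obtain
\begin{equation}
a_{L/2}^2\ge\frac2{\pi(L+\frac23)},\qquad
n^2\rho_L^2\le(N+L+2)(N-L+\tfrac23),\qquad \rho_L\le1 .\label{rho}
\end{equation}
The last bound follows from $\rho_0=1$ and
$\rho_{L+2}/\rho_L=[1+1/(N+L+2)][1-1/(N-L)]<1$.

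The product in the second bound equals $(n+\frac13)^2-(L+\frac23)^2$. Since
$b\sqrt{c^2-b^2}\le c^2/2$, it follows that for all even $L$
\begin{equation}
w_L\ge\omega\equiv\frac4\pi\Big(\frac{3n}{3n+1}\Big)^2 .\label{omega}
\end{equation}
Apply this to the symmetric part of $f\otimes g-f'\otimes g'$, where
$f,g,f',g'\in\mathcal H$. The result is
\begin{align}
\av{(fg-f'g')^2}\ge\frac\omega2\Big[&\av{f^2}\av{g^2}+\av{fg}^2
+\av{f'^2}\av{g'^2}+\av{f'g'}^2\nonumber\\
&-2\av{ff'}\av{gg'}-2\av{fg'}\av{gf'}\Big].\label{prod}
\end{align}
In particular, $\av{f^2g^2}\ge\frac\omega2\av{f^2}\av{g^2}$.

The constant $\omega$ has to be compared with $\beta_l$. Take a real vector
$\dd$ whose $3n$ coefficients are independent standard Gaussian variables.
The expectation of $\av{|\dd|^4}$ is $15n^2$, and that of $\av{|\dd|^2}^2$ is
$3n(3n+2)$. Hence
\begin{equation}
\beta_l\le\frac{5n}{3n+2}<\frac43\,\omega .\label{gap}
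\end{equation}
The strict inequality holds because the ratio of its right side to its left
side is $(16/5\pi)[1-(3n+1)^{-2}]$, which exceeds $1.008$ for $n\ge3$.

\subsection{Equal-spin pairing states}\label{ESP}

The normalized minimizers of $\beta(\dd)$ are exactly the minimizers of
\[
F_{GL}(\dd)=\av{|\dd|^4+4|\X\times\Y|^2}-2\beta_l\av{|\dd|^2}.
\]
This has the form (\ref{F}), with $\psi(x)=x^2-2\beta_lx$. We first show that
no minimizer of $F_{GL}$, or of $F_T$ with $0<T<T_c$, has a vanishing
component along some spin axis. This excludes the analogues of the A phase.

Suppose that $d_3=0$. Put $K=X_1Y_2-X_2Y_1$ and consider the real states
\[
\Z^\pm=(X_1\pm Y_2,\;X_2\mp Y_1,\;0).
\]
They satisfy $|\Z^\pm|^2=|\dd|^2\pm2K$. The free energy of $\dd$ is thus the
mean of their free energies, so both are minimizers. They are nonzero, since
the minimum is negative. Let $\Z$ be one of them.

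Adding a small third component $e\in\mathcal H$ cannot lower the free energy.
Therefore $\av{\psi'(|\Z|^2)e^2}\ge0$, and summing over an orthonormal basis
gives $\av{\psi'(|\Z|^2)}\ge0$. Stationarity under rescaling gives
$\av{\psi'(|\Z|^2)|\Z|^2}=0$. Now $\Z$ is an odd map from the sphere to a
plane, so it has a zero by the Borsuk-Ulam theorem. Hence $|\Z|$ is not
constant. As $\psi'$ is strictly increasing, Chebyshev's inequality yields
\[
0=\av{\psi'(|\Z|^2)|\Z|^2}>\av{\psi'(|\Z|^2)}\av{|\Z|^2}\ge0,
\]
a contradiction. In particular, every real minimizer has three linearly
independent components.

The same construction shows that the minimum of $\beta(\dd)$ over states with
$d_3=0$ is $\beta_l^{(2)}$.

\subsection{Time-reversal symmetry}

We now prove Theorem 1. Let $\dd$ be a normalized minimizer. Choose spin axes
that diagonalize the matrix ${\rm Re}\av{d_\mu d_\nu^*}$, with its smallest
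eigenvalue $q=\av{|d_3|^2}$ in the third place. Then $0<q\le\frac13$. Write
$d_3=x+iy$ and choose the overall phase so that $\av{d_3^2}\ge0$. With
$\eta=\av{y^2}$, these choices mean that
\begin{equation}
\av{xy}=0,\qquad\av{x^2}\ge\eta,\qquad
\av{xX_a}=-\av{yY_a}\quad(a=1,2).\label{choice}
\end{equation}
Introduce
\[
U=|d_1|^2+|d_2|^2,\qquad P=\av{x^2y^2},\qquad
Q=\sum_{a=1,2}\av{(xY_a-yX_a)^2}.
\]
Then $\av U=1-q$ and
\[
F_{GL}(\dd)=\av{(U+x^2+y^2)^2+4K^2}+4Q-2\beta_l .
\]

\noindent{\bf Real competitors:} For $\kappa=0$ or $1$ and signs
$\sigma,\sigma'$, let
\[
\Z=(X_1+\sigma Y_2,\;X_2-\sigma Y_1,\;x+\sigma'\kappa y).
\]
One has $|\Z|^2=U+x^2+\kappa y^2+2\sigma K+2\sigma'\kappa xy$. The mean of
$F_{GL}(\Z)$ over the four choices of signs is therefore
\[
\av{(U+x^2+\kappa y^2)^2+4K^2}+4\kappa P-2\beta_l(1-\eta+\kappa\eta).
\]
This cannot be smaller than $F_{GL}(\dd)$. For $\kappa=1$ we obtain $P\ge Q$.
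For $\kappa=0$ we obtain
$2\beta_l\eta\ge2\av{Uy^2}+2P+\av{y^4}+4Q$. Together they imply
\begin{equation}
\beta_l\,\eta\ge\av{Uy^2}+3Q .\label{compete}
\end{equation}

\noindent{\bf Lower bounds:} From (\ref{prod}) we have
$\av{Uy^2}\ge\frac\omega2\eta(1-q)$. Next apply (\ref{prod}) with
$(f,g,f',g')=(x,Y_a,y,X_a)$. By (\ref{choice}), the last two terms in the
bracket are $0$ and $+2\av{yY_a}^2$. Hence
\begin{equation}
Q\ge\frac\omega2\Big[\av{x^2}\av{Y_1^2+Y_2^2}+\eta\av{X_1^2+X_2^2}\Big]
\ge\frac\omega2\,\eta(1-q).\label{Q}
\end{equation}
Inserting both bounds in (\ref{compete}) gives
\[
\beta_l\,\eta\ge2\omega(1-q)\,\eta\ge\tfrac43\,\omega\,\eta .
\]
In view of (\ref{gap}) this forces $\eta=0$. Then $Q=0$ by (\ref{compete}).
Since $\av{x^2}=q>0$, the first inequality in (\ref{Q}) gives $Y_1=Y_2=0$.
Thus $\Y=0$, and Theorem 1 is proved.

\medskip\noindent{\bf f-wave pairing:} Theorem 1 reduces the problem to real
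states, for which (\ref{w}) is quite effective. For $l=3$ the weights
$w_0,w_2,w_4,w_6$ are $7,\frac{28}{15},\frac{14}{11},\frac{700}{429}$. The
tensor $\Phi=\sum_\mu d_\mu\otimes d_\mu$ of a normalized real state has unit
trace and rank at most three. Therefore $\|\Phi_0\|^2=\frac17$ and
$\|\Phi\|^2\ge\frac13$. On the other hand, the familiar cubic harmonics
$d_\mu=\hat k_\mu(5\hat k_\mu^2-3)$ have $\av{|\dd|^2}=12/7$ and
$\av{|\dd|^4}=3712/1001$. Consequently
\[
1.242<\frac{41}{33}\le\beta_3\le\frac{1624}{1287}<1.262 .
\]

\subsection{Temperatures below $T_c$}

To prove Theorem 2, write a minimizer of $F_T$ as $r(\X+i\Y)$ with
$\av{|\X|^2+|\Y|^2}=1$. Fix the phase by $\av{\dd\cdot\dd}\ge0$, so that
$\av{\X\cdot\Y}=0$. The state is real precisely when $\delta=\av{|\Y|^2}$
vanishes.

As $T\uparrow T_c$ we have $r\to0$, because the normal state is the only
minimizer at $T_c$. Comparing states of equal norm in (\ref{GL}) shows that
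$\beta(\dd)\le\beta_l+O(r^2)$. All limit points of the normalized minimizers
thus minimize $\beta$, and $\delta\to0$ by Theorem 1.

Both assertions of Theorem 2 therefore follow if we exclude a sequence of
minimizers with $T_i\to T_0\in(0,T_c]$ and $0<\delta_i\to0$. Along such a
sequence $r$ is bounded. Passing to a subsequence, $\X$ converges to a
normalized real minimizer of $F_{T_0}$, or of $\beta$ if $T_0=T_c$. In either
case the limit has three independent components.

Consider the six real states $\Z=\X+{\bf c}\times\Y$, where ${\bf c}$ is
$\pm\sqrt{3/2}$ times a coordinate unit vector. One has
\[
|\Z|^2=|\X|^2+|{\bf c}\times\Y|^2+2{\bf c}\cdot(\Y\times\X).
\]
The mean of $|{\bf c}\times\Y|^2$ is $|\Y|^2$, and the mean of
$[{\bf c}\cdot(\Y\times\X)]^2$ is $\frac12|\X\times\Y|^2$. We expand
$\psi_T$ about $r^2|\X|^2$. Terms odd in $\Y$ cancel, and all norms on
$\mathcal H$ are equivalent, so that
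\begin{align*}
F_T(r\X+ir\Y)&=\av{\psi_T+r^2\psi_T'|\Y|^2+2r^4\psi_T''|\X\times\Y|^2}
+O(r^4\delta^2),\\
\overline{F_T(r\Z)}&=\av{\psi_T+r^2\psi_T'|\Y|^2+r^4\psi_T''|\X\times\Y|^2}
+O(r^4\delta^2).
\end{align*}
The bar denotes the mean over ${\bf c}$. Since $\psi_T''$ is bounded away
from zero along the sequence, minimality requires
$\av{|\X\times\Y|^2}=O(\delta^2)$.

Now define $A_{\mu\nu}=\av{X_\mu X_\nu}$, $B_{\mu\nu}=\av{Y_\mu Y_\nu}$ and
$R_{\mu\nu}=\av{X_\mu Y_\nu}$. Summing (\ref{prod}) over the three components
of $\X\times\Y$ gives
\[
\av{|\X\times\Y|^2}\ge\frac\omega2
\big[\tr A\,\tr B-\tr AB+\tr RR^T-(\tr R)^2\big]
\ge\frac\omega2\,\delta\,(\tr A-A_{\max}).
\]
Here $A_{\max}$ is the largest eigenvalue of $A$, and we used $\tr R=0$. The
last factor has a positive limit. This contradicts
$\av{|\X\times\Y|^2}=O(\delta^2)$ and proves Theorem 2.

\section{Large angular momentum}

The value $1+2/p$ in (\ref{main}) is the normalized fourth moment of an
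isotropic Gaussian vector. Theorem 3 thus says that no choice of coefficients
makes the gap appreciably flatter than a random choice. To see why, we resolve
the order parameter into waves running along great circles. The quartic term
is then bounded below by a repulsive, Coulomb-like energy of their
distribution.

\subsection{Direct and exchange energies}

For a unit vector $\m={\bf n}_1\times{\bf n}_2$, with ${\bf n}_1,{\bf n}_2$
orthonormal, let $g_\m$ be the normalized harmonic proportional to
$[({\bf n}_1+i{\bf n}_2)\cdot\kk]^l$. These are the spin coherent states.
Put $\tilde f(\m)=\sqrt n\av{g_\m^*f}$. With $d\m$ the normalized measure on
the sphere, $\int|\tilde f|^2d\m=\av{|f|^2}$. For real $f$, the amplitude
$\tilde f(-\m)$ equals $\tilde f(\m)^*$ up to a phase independent of $f$.

We use the interaction
\begin{equation}
v(t)=\frac2\pi\frac1{\sqrt{\cosh^2u-t^2}},\qquad t=\m\cdot\m',\qquad
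\cosh u=1+2\epsilon,\quad\epsilon=\frac5n .\label{v}
\end{equation}
Since $\epsilon=\sinh^2(u/2)$, we have $2/\sqrt n\le u\le2\sqrt{5/n}$. Let
\[
[f,f]=\iint v(\m\cdot\m')f(\m)f(\m')^*\,d\m\,d\m',
\]
with a sum over entries if $f$ is a matrix. On harmonics of degree $L$ this
form has the eigenvalue $v_L=\frac12\int_{-1}^1vP_L\,dt$.

The Taylor coefficients of $v$ in $t^2$ are positive and decrease with $u$.
Also $\int t^{2j}P_L\,dt\ge0$. Hence $v_L=0$ for odd $L$, while for even $L$
it is positive and decreasing in $u$. At $u=0$ it equals
$\pi^{-1}\int_0^\pi P_L(\cos\theta)d\theta=a_{L/2}^2$. Finally,
\begin{equation}
v_0=\frac2\pi\arcsin\frac1{\cosh u}\ge1-\frac{2u}\pi
\ge1-\frac{4\sqrt5}{\pi\sqrt n}.\label{v0}
\end{equation}

A symmetric tensor $\Phi$ may be regarded as an operator on $\mathcal H$. Put
$h_\Phi(\m)=n\av{g_\m^*\,\Phi g_\m}$, and let $\tilde\Phi(\m,\m')$ be the
transform of $\Phi$ in both variables. We define a direct and an exchange
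energy by
\[
D(\Phi)=[h_\Phi,h_\Phi],\qquad
E(\Phi)=\iint v(\m\cdot\m')\,|\tilde\Phi(\m,\m')|^2\,d\m\,d\m' .
\]
Both forms are rotation invariant. They are therefore diagonal in $L$, with
eigenvalues $D_L$ and $E_L$. The central estimate is
\begin{equation}
D_L+2E_L\le(1+n^{-1/2})\,w_L\qquad(L=0,2,\dots,N).\label{key}
\end{equation}

\noindent{\bf The direct term:} If $\Phi=\Phi_L$, then $h_\Phi$ is a harmonic
of degree $L$, and
\[
\int|h_\Phi|^2d\m\le n^2\int\av{|\Phi g_\m|^2}\,d\m=n\|\Phi\|^2 .
\]
Thus $D_L\le nv_L$. Differentiation of (\ref{v}) shows that
\[
(\partial_u^2+\tanh u\,\partial_u)v+\partial_t(1-t^2)\partial_tv=0 .
\]
Hence, as a function of $u>0$,
\[
v_L''=L(L+1)v_L-\tanh u\;v_L'\ge L^2v_L .
\]
Since $v_L\to0$ as $u\to\infty$, the maximum principle gives
$v_L\le a_{L/2}^2e^{-Lu}$. With $\rho_L\le1$ we conclude that
\begin{equation}
D_L/w_L\le e^{-2L/\sqrt n}\le1-\tanh(L/\sqrt n).\label{direct}
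\end{equation}

\noindent{\bf The exchange term:} We use the spinor representation of
two-particle states on a sphere \cite{Haldane,FOC}. Let $\zeta,\zeta'$ be unit
spinors belonging to $\m,\m'$. Then
$s\equiv(1-t)/2=|\zeta_1\zeta_2'-\zeta_2\zeta_1'|^2$. The highest-weight
state of angular momentum $L$ has
$|\tilde\Phi|^2\propto s^{N-L}|\zeta_1\zeta_1'|^{2L}$. Writing $\E$ for the
mean in this probability distribution, we have $E_L=\E v$.

The normalization integral follows from the binomial theorem and
$\int|\zeta_1|^{2i}|\zeta_2|^{2j}d\m=i!\,j!/(i+j+1)!$. It is
\[
\iint s^{N-L}|\zeta_1\zeta_1'|^{2L}\,d\m\,d\m'
=\frac{(N-L)!\,(N+L+1)!\,L!^2}{(N+1)!^2\,(2L+1)!}.
\]
Shifting $N$ gives all moments of $s$. With $M=n+1$ and $c=L(L+1)$,
\begin{equation}
(M+j)^2\,\E s^{j+1}=[(M+j)(M+j-1)-c]\,\E s^j .\label{mom}
\end{equation}
This holds for $j\ge0$, and also for $j=-1$ if $L<N$.

The function $1/(s+\epsilon)$ is concave in $1/s$. Jensen's inequality and the
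case $j=-1$ give
\begin{equation}
\E\frac1{s+\epsilon}\le\frac1\alpha,\qquad
\alpha=\epsilon+\frac{(N-L)(N+L+1)}{n^2}.\label{alpha}
\end{equation}
For $L=N$ this bound is trivial.

To treat the other end of the interval, let $\Theta=s\,d/ds+M$. Equation
(\ref{mom}) says that
\[
c\,\E f=\E[(1-s)\Theta^2f-\Theta f]
\]
for polynomials $f$, and hence for all $f\in C^2[0,1]$. Choose
$f=1/(1-s+\epsilon)$ and put $z=1-\epsilon f\in[0,1)$. Then
\[
(1-s)\Theta^2f-\Theta f=M^2(1-\epsilon f)+f\,\big[(2M+1)sz+sf(2sz-1)-M\big].
\]
We have $sf(2sz-1)\le f=(1-z)/\epsilon\le M(1-z)$. The square bracket is
therefore at most $M+1$, so that
\begin{equation}
\E\frac1{1-s+\epsilon}\le\frac1\gamma,\qquad
\gamma=\epsilon+\frac{c-M-1}{M^2}.\label{gamma}
\end{equation}
Here $\gamma$ is positive. Indeed, from $n^2/M^2\ge1-2/n$ and $c\le n(n-1)$
we find
\[
n^2\gamma\ge5n+c-2(n-1)-n\ge(L+1)^2+n .
\]

Now $\cosh^2u-t^2=4(s+\epsilon)(1-s+\epsilon)$ and
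$\alpha+\gamma\le1+2\epsilon$. Partial fractions and the Schwarz inequality
turn (\ref{alpha}) and (\ref{gamma}) into
\[
E_L\le\frac2\pi\left[\frac{\alpha^{-1}+\gamma^{-1}}{4(1+2\epsilon)}\right]^{1/2}
\le\frac1{\pi\sqrt{\alpha\gamma}} .
\]
By (\ref{rho}), $n^2\rho_L^2\le(N-L)(N+L+1)+2n\le n^2\alpha$. Using also the
bound on $a_{L/2}^2$, we obtain
\begin{equation}
\frac{2E_L}{w_L}\le\frac{L+1}{n\sqrt\gamma}
\le\frac{L+1}{\sqrt{(L+1)^2+n}}
\le\tanh\frac{L+1}{\sqrt n}\le\tanh\frac L{\sqrt n}+\frac1{\sqrt n}.
\label{exch}
\end{equation}
The sum of (\ref{direct}) and (\ref{exch}) is (\ref{key}).

\subsection{The minimum of the free energy}

\noindent{\bf Lower bound:} Let $\dd$ be normalized, with $p$ real
components, and take $\Phi=\sum_\mu d_\mu\otimes d_\mu$. Define
\[
C_{\mu\nu}(\m)={\rm Re}\,\tilde d_\mu\tilde d_\nu^*,\qquad h=\tr C,\qquad
C^0=C-\frac hp\,{\bf 1}.
\]
Then $h=h_\Phi$ is a probability density, and $D(\Phi)=[h,h]$. The imaginary
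part of $\tilde d_\mu\tilde d_\nu^*$ is odd in $\m$, whereas $v$ is even. Hence
\[
E(\Phi)=[C,C]=\frac1p[h,h]+[C^0,C^0].
\]
Equations (\ref{w}) and (\ref{key}) now give
\begin{equation}
(1+n^{-1/2})\av{|\dd|^4}\ge\Big(1+\frac2p\Big)\big(v_0+[h-1,h-1]\big)
+2[C^0,C^0].\label{stab}
\end{equation}
Both bracketed forms are nonnegative. The lower bound in (\ref{main}) follows
from (\ref{v0}), since $1+4\sqrt5/\pi<4$.

\medskip\noindent{\bf Upper bound:} We need an orthonormal basis of
$\mathcal H$ with large fourth moments. Such bases were first obtained by Han
and by Bourgain (see Ref.~\cite{Han}), in answer to a question of Sogge and
Zelditch \cite{SZ}; see also \cite{Han26}. A short construction with explicit
constants suffices here.

Let $g$ be the normalized harmonic proportional to
$\sin^l\theta\cos l\varphi$. Put
\[
J(a)=\int_0^1(1-z^2)^adz=\frac{\sqrt\pi}2\frac{\Gamma(a+1)}{\Gamma(a+\frac32)}.
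\]
By log-convexity, the ratio of gamma functions lies between $(a+1)^{-1/2}$
and $(a+\frac12)^{-1/2}$. H\"older's inequality in $\varphi$ then gives
\[
\av{|g|^{4/3}}^3\le\frac{J(2l/3)^3}{J(l)^2}
\le\frac{\sqrt\pi\,(l+1)}{2\,(2l/3+1/2)^{3/2}}\le\sqrt{\frac{3\pi}n}.
\]

Suppose that $e_1,\dots,e_{j-1}$ have been chosen, and project the rotated
copies of $g$ onto their orthogonal complement. By Schur's lemma the mean
squared norm of the projection is $(n-j+1)/n$. Select a copy $g_j$ that
reaches at least this value, and let $e_j$ be its normalized projection. Then
\[
\av{e_j^4}\ge\frac{\av{e_jg_j}^4}{\av{|g|^{4/3}}^3}
\ge\Big(\frac{n-j+1}n\Big)^2\sqrt{\frac n{3\pi}},\qquad
\sum_j\av{e_j^4}\ge\frac{n^{3/2}}{10}.
\]

Finally take $d_\mu=(pn)^{-1/2}\sum_j\sigma_{\mu j}e_j$ with independent
random signs $\sigma_{\mu j}$. Every such state is normalized. The mean of
$\av{|\dd|^4}$ over the signs is
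\[
1+\frac2p-\frac2{pn^2}\sum_j\av{e_j^4}\le1+\frac2p-\frac1{5p\sqrt n}.
\]
This completes the proof of Theorem 3.

\medskip
Theorems 1 and 3 show that $\beta_l\to5/3$ for triplet pairing. For singlet
pairing, and for the best equal-spin pairing state of Section \ref{ESP}, the
limit is $2$. In each case the limit is approached from below, at a distance
of exact order $l^{-1/2}$. In terms of the s-wave jump $\Delta C_s$, the
specific heat jump obeys
\[
\frac{\Delta C}{\Delta C_s}\to\frac35\quad(l\text{ odd}),\qquad
\frac{\Delta C}{\Delta C_s}\to\frac12\quad(l\text{ even}).
\]

\subsection{The remaining symmetry}

It remains to prove Theorem 4. A normalized triplet minimizer is real and has
$\av{|\dd|^4}\le5/3$. From (\ref{stab}) and (\ref{v0}) we get
\[
\tfrac53[h-1,h-1]+2[C^0,C^0]\le\frac{20}{3\sqrt n}.
\]
The mean of $C^0_{\mu\nu}$ is $\av{d_\mu d_\nu}-\delta_{\mu\nu}/3$. The form
$[C^0,C^0]$ is at least $v_0$ times the squared norm of this mean, which
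proves the first assertion.

For each fixed even $L$ we have $v_L\to a_{L/2}^2>0$, and $h$ is even. Every
nonconstant multipole of $h$ therefore tends to zero. In other words, the
great circles become uniformly distributed.

Suppose that the remaining symmetry were infinite for arbitrarily large $l$.
Being a closed subgroup of $G$, it would contain a one-parameter group. With
suitable orbital and spin axes,
\[
(b_1L_z+b_2S_z+b_3)\,\dd=0,\qquad(b_1,b_2,b_3)\ne0 .
\]
If $b_1=0$, at most one spin substate is occupied, contrary to Theorem 1.

If $b_1\ne0$, each of the three spin substates has a definite magnetic quantum
number. A harmonic with quantum number $j$ has
\[
|\tilde f|^2\propto(1+m_z)^{l+j}(1-m_z)^{l-j}.
\]
This is a beta distribution in which $m_z$ has variance at most $1/(N+3)$. The
density $h$ would then concentrate on at most three circles of latitude, and
could not become uniform. Theorem 4 follows.

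\section{Relation to other fields}

\noindent{\bf Superfluid $^3$He:} Two properties of the B phase survive near
$T_c$ in every odd partial wave: time-reversal invariance and the
participation of all spin components. The continuous spin-orbit symmetry
$SO(3)_{L+S}$ does not. For large $l$ all seven generators of $G$ are broken,
compared with four in the B phase.

\noindent{\bf Unconventional superconductors:} The absence of non-unitary
ground states in weak coupling is often assumed. Theorems 1 and 2 establish it
near $T_c$ for pure triplet pairing on a spherical Fermi surface. A chiral or
non-unitary phase at $T_c$ therefore requires an ingredient beyond (\ref{F}),
such as strong coupling, spin-orbit coupling or an external field.

\noindent{\bf Random waves:} Gaussian statistics is expected for chaotic
eigenfunctions \cite{Berry}, and the fourth moment of random spherical
harmonics was discussed in Ref.~\cite{SZ}. Equation (\ref{main}) concerns
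{\em all} harmonics of a given degree. It shows that on the two-sphere the
Gaussian value is asymptotically the smallest possible one.

\noindent{\bf Electrostatics and particle physics:} Replacing a repulsion by
a weaker, positive definite one is an old device, going back to Onsager
\cite{Onsager}. The $E_L$ are pseudopotentials in the sense of Haldane
\cite{Haldane}. Inequality (\ref{key}) compares the three ways of pairing the
factors in a quartic overlap integral. It is thus related to the crossing
relations used in bootstrap bounds for eigenfunctions \cite{BH}.

\medskip
Some questions remain open. The BW theorem holds at all temperatures, whereas
for $l\ge3$ we have proved global time-reversal invariance only in an interval
below $T_c$. Its width may depend on $l$ and has not been estimated. At lower
temperatures Theorem 2 excludes a continuous transition to a complex state,
but not a first-order one. We have also not identified the f-wave minimizer,
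or the coefficient of the $l^{-1/2}$ correction.

\begin{thebibliography}{99}
\bibitem{VW} D. Vollhardt and P. W\"olfle, {\em Superfluid Helium 3: Link
between Condensed Matter Physics and Particle Physics}, Acta Phys. Pol. B
{\bf 31} (2000).
\bibitem{BW} R. Balian and N. R. Werthamer, Phys. Rev. {\bf 131}, 1553 (1963).
\bibitem{AM} P. W. Anderson and P. Morel, Phys. Rev. {\bf 123}, 1911 (1961).
\bibitem{KL} W. Kohn and J. M. Luttinger, Phys. Rev. Lett. {\bf 15}, 524 (1965).
\bibitem{FKT} J. Feldman, H. Kn\"orrer and E. Trubowitz, {\em A remark on
anisotropic superconducting states}, Helv. Phys. Acta {\bf 64}, 695 (1991).
\bibitem{MS} N. D. Mermin and G. Stare, Phys. Rev. Lett. {\bf 30}, 1135 (1973).
\bibitem{BM74} G. Barton and M. A. Moore, J. Phys. C {\bf 7}, 2989 (1974).
\bibitem{BM75} G. Barton and M. A. Moore, J. Phys. C {\bf 8}, 970 (1975).
\bibitem{SS} J. A. Sauls and J. W. Serene, Phys. Rev. D {\bf 17}, 1524 (1978).
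\bibitem{Mermin} N. D. Mermin, Phys. Rev. A {\bf 9}, 868 (1974).
\bibitem{HBM} I. F. Herbut, I. Boettcher and S. Mandal, Phys. Rev. B
{\bf 100}, 104503 (2019).
\bibitem{Leggett} A. J. Leggett, Rev. Mod. Phys. {\bf 47}, 331 (1975).
\bibitem{Edmonds} A. R. Edmonds, {\em Angular Momentum in Quantum Mechanics}
(Princeton University Press, 1957).
\bibitem{Haldane} F. D. M. Haldane, Phys. Rev. Lett. {\bf 51}, 605 (1983).
\bibitem{FOC} G. Fano, F. Ortolani and E. Colombo, Phys. Rev. B {\bf 34},
2670 (1986).
\bibitem{Han} X. Han, {\em Spherical harmonics with maximal $L^p$
$(2<p\le6)$ norm growth}, arXiv:1404.5016.
\bibitem{SZ} C. D. Sogge and S. Zelditch, {\em Concerning the $L^4$ norms of
typical eigenfunctions on compact surfaces}, arXiv:1011.0215.
\bibitem{Han26} X. Han, {\em Orthonormal bases of spherical harmonics with
maximal $L^p$ norm growth}, arXiv:2609.14023.
\bibitem{Berry} M. V. Berry, J. Phys. A {\bf 10}, 2083 (1977).
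\bibitem{Onsager} L. Onsager, J. Phys. Chem. {\bf 43}, 189 (1939).
\bibitem{BH} J. Bonifacio and K. Hinterbichler, {\em Bootstrap bounds on
closed Einstein manifolds}, J. High Energy Phys. 10 (2020) 069.
\end{thebibliography}
\end{document}
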